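\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\newcommand{\area}{{\rm Area}}
\newcommand{\per}{{\rm Per}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[The isoareal problem for Steklov eigenvalues]{On the isoareal problem for higher Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_k$ be the supremum of the $k$-th Steklov eigenvalue over planar domains of area $\pi$. We prove that $0.662\,k<S_k<0.697\,k+3\sqrt k$ for all $k\ge1$. Both coefficients are given in closed form, and the lower bound comes from explicit domains with $k$-fold symmetry. We also show that $S_k/k$ converges. Its limit governs a lower Weyl law for varying domains: the rescaled counting function $\Gamma$-converges to a multiple of the perimeter, about three quarters of the classical one. Sharp bounds involving the conformal radius are obtained along the way. They imply that the boundaries of optimal domains must oscillate.
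\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Steklov eigenvalue problem}
Throughout, $\Omega\subset\R^2$ is a bounded open set with Lipschitz boundary of length $L(\Omega)$. We call it a \emph{domain} if it is connected. The Steklov problem
\begin{equation*}
\Delta u=0\ \text{ in }\Omega,\qquad \partial_\nu u=\sigma u\ \text{ on }\partial\Omega
\end{equation*}
has eigenvalues $0=\sigma_0\le\sigma_1\le\sigma_2\le\dots\nearrow\infty$. Write $D_\Omega(u)=\int_\Omega|\nabla u|^2$. If $u\in H^1(\Omega)$ is orthogonal in $L^2(\partial\Omega)$ to the first $k$ eigenfunctions $u_0,\dots,u_{k-1}$, then
\begin{equation}\label{rayleigh}
\sigma_k(\Omega)\int_{\partial\Omega}u^2\,ds\le D_\Omega(u).
\end{equation}
The counting function $N_\Omega(t)=\#\{k\ge0:\sigma_k(\Omega)<t\}$ is the largest dimension of a subspace whose nonzero elements satisfy $D_\Omega(u)<t\int_{\partial\Omega}u^2ds$. For fixed $\Omega$ it obeys Weyl's law $N_\Omega(t)\sim L(\Omega)\,t/\pi$, see \cite{KLP}.

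\subsection{Perimeter and area constraints}
When the perimeter is prescribed, the largest possible value of each eigenvalue is known. For simply connected domains, Hersch, Payne and Schiffer \cite{HPS} proved that
\begin{equation}\label{hps}
\sigma_k(\Omega)\,L(\Omega)\le2\pi k,
\end{equation}
and Girouard and Polterovich \cite{GP} showed that this is sharp for every $k$. For arbitrary domains the sharp bound is
\begin{equation}\label{gkl}
\sigma_k(\Omega)\,L(\Omega)\le8\pi k,
\end{equation}
by a theorem of Girouard, Karpukhin and Lagac\'e \cite{GKL}. The corresponding problem for the area is left open in \cite{GP}; see also \cite[Open Problem 25]{Henrot}.

\begin{question}\label{quest}
What is the size of
$$S_k=\sup\{\sigma_k(\Omega):\ \Omega\subset\R^2\text{ is a domain},\ \area(\Omega)=\pi\},$$
and which domains come close to it?
\end{question}

Brock \cite{Brock} showed that $S_1=1$, and maximizers exist in a relaxed sense for all $k$ \cite{BBG}. The unit disk $\D$ gives $S_k\ge k/2$, while \eqref{hps} and the isoperimetric inequality give $S_k\le k$. We know of no published improvement of either coefficient. The extremal sequences for \eqref{hps} are of no help, since $k$ equal disks of total area $\pi$ have $\sigma_k=\sqrt k$.

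Numerical work of Bogosel \cite{Bog} and of Akhmetgaliyev, Kao and Osting \cite{AKO} points to a different picture. In \cite{AKO} the optimal domains are conjectured to have $k$-fold symmetry. The computed ones look like disks with $k$ ruffles, their eigenvalues fit the line $S_k\approx0.664\,k+0.33$, and their perimeter stays about $28\%$ above that of the disk.

\subsection{Main results}
Let $\beta=0.8279\ldots$ be the elliptic modulus with nome $q=7-4\sqrt3$. Let $K$ be the corresponding complete elliptic integral of the first kind, so that $2K/\pi=\bigl(\sum_{n\in\mathbb Z}q^{n^2}\bigr)^2$. Put
\begin{equation}\label{constants}
\kappa_-=\frac{\sqrt3\,\pi}{4K}=0.6621\ldots,\qquad
\kappa_+=\frac{\pi}{2\,\Gamma(3/4)^4}=0.6966\ldots
\end{equation}

\begin{theorem}\label{main}
For every $k\ge1$,
\begin{equation}\label{twosided}
\kappa_-\,k<S_k\le\kappa_+\,k+3\sqrt k.
\end{equation}
More precisely, the map
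\begin{equation}\label{fk}
f_k(z)=\int_0^z\frac{d\xi}{1-\beta\xi^k}
\end{equation}
sends $\D$ conformally onto a domain $W_k$ with
$$\sigma_k(W_k)\ge\kappa_-k,\qquad \area(W_k)=\pi\sum_{n\ge0}\frac{\beta^{2n}}{nk+1}>\pi .$$
\end{theorem}

Thus for large $k$ no planar domain, whatever its topology, improves on the symmetric domain $W_k$ by more than $5.3\%$.

\begin{remark}
For $k=10$ the theorem gives $\sigma_{10}(W_{10})\sqrt{\area(W_{10})}\ge12.35$. The numerical optimum reported in \cite{AKO} is $12.3525$. The upper bound in \eqref{twosided} is better than $S_k\le k$ once $k\ge98$.
\end{remark}

The same method gives bounds with no error term if the area is replaced by the conformal radius.

\begin{theorem}\label{radius}
Let $f:\D\to\Omega$ be a conformal map onto a simply connected domain, and let $r=|f'(0)|$. Then for all $m\ge1$,
\begin{align}
\sigma_{2m-1}(\Omega)\,r&\le2\kappa_+m,\label{rad1}\\
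\sigma_{2m-1}(\Omega)\,r&\le m\Bigl(1+\sqrt{1-2\pi r/L(\Omega)}\Bigr).\label{rad2}
\end{align}
\end{theorem}

Inequality \eqref{rad2} is an equality for every $m$ when $f(z)=z$. The domains $W_k$ have $r=1$, so the constant in \eqref{rad1} cannot be lowered below $2\kappa_-$.

Our next result shows that the problem has a sharp asymptotic constant. The same constant describes how far Weyl's law can fail when the domain is allowed to move with the spectral parameter.

\begin{theorem}\label{weyl}
The limit $\kappa=\lim_{k\to\infty}S_k/k$ exists and lies in $[\kappa_-,\kappa_+]$. Let $E\subset\R^2$ have finite area and finite perimeter, and let $t_j\to\infty$. If the Lipschitz open sets $\Omega_j$ satisfy $\area(\Omega_j\triangle E)\to0$, then
\begin{equation}\label{liminf}
\liminf_{j\to\infty}\frac{N_{\Omega_j}(t_j)}{t_j}\ge\frac{\per(E)}{2\pi\kappa}.
\end{equation}
For some such sequence $\Omega_j$, the quotient on the left converges to the right-hand side.
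\end{theorem}

In other words, a microscopic change of the boundary can multiply the Weyl coefficient $1/\pi$ by a factor $1/(2\kappa)\in(0.717,0.756)$, but by no smaller factor.

\begin{theorem}\label{shape}
Let $\Omega_k$ be domains of area $\pi$, with center of mass at the origin, such that $\sigma_k(\Omega_k)/k\to\kappa$. Then $\area(\Omega_k\triangle\D)\to0$. If the $\Omega_k$ are simply connected, then $\partial\Omega_k$ converges to the unit circle in the Hausdorff distance, and yet
\begin{equation}\label{ruffles}
\liminf_{k\to\infty}L(\Omega_k)>1.11\cdot2\pi .
\end{equation}
\end{theorem}

These theorems fall short of a complete answer to Question \ref{quest}. We do not find the exact value of $\kappa$, nor that of $S_k$ for any $k\ge2$, and the symmetry conjecture of \cite{AKO} remains open.

\subsection{Discussion}
Let us compare these statements with what is known about other high eigenvalues.
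\begin{itemize}
\item[--] For Steklov eigenvalues at fixed perimeter, the optimal domains of \cite{GP} split into $k$ pieces. The perimeter constraint does not control the shape at all \cite{BN}. By Theorem \ref{shape}, the area constraint behaves in the opposite way.
\item[--] For Dirichlet eigenvalues at fixed perimeter, planar minimizers tend to a disk \cite{BF}. At fixed area, the analogous convergence was established among rectangles, with a square as the limit \cite{AF}, and for Riesz means among convex domains \cite{FL}. In each case the limit is selected by a term of the Weyl expansion for a fixed domain.
\item[--] In the present problem Weyl's law for a fixed domain predicts the wrong constant, namely $1/2$. The true constant comes from boundary oscillations at the scale of the wavelength, and it is characterized by the cell problem \eqref{gamma}.
\end{itemize}

Several classical ideas enter the proofs. The Borsuk--Ulam theorem was applied to Blaschke products by Fisher and Micchelli \cite{FM} in their study of $n$-widths. We use it on \emph{real} functions of Blaschke products, which halves the degree needed. Areas are estimated by Carleman's inequality \cite{Car} and by Hurwitz's Fourier argument. The weighted ellipses behind \eqref{fk} also occur in Petrides' work on combinations of $\sigma_1$ and $\sigma_2$ \cite{Pet}. Inequality \eqref{liminf} is proved by the blow-up method of Fonseca and M\"uller \cite{FoM}.

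\subsection{Plan of the paper}
Section \ref{sec:lower} treats the domains $W_k$. In Section \ref{sec:upper} we construct test functions and complete the proofs of Theorems \ref{main} and \ref{radius}. The cell problem is studied in Section \ref{sec:cell}, and Theorems \ref{weyl} and \ref{shape} are deduced in Section \ref{sec:limit}.

\section{Domains with large eigenvalues}\label{sec:lower}

\subsection{An inequality on the half-disk}
Let $\D_+=\D\cap\{\Re z>0\}$, and let $d\mu=d\theta/|1-\beta e^{2i\theta}|$ on the arc $|\theta|<\pi/2$.

\begin{lemma}\label{halfdisk}
If $u\in H^1(\D_+)$ and $\int u\,d\mu=0$, then $D_{\D_+}(u)\ge2\kappa_-\int u^2\,d\mu$.
\end{lemma}

\begin{proof}
Fix $a>0$ with $\tanh a=1/\sqrt3$, so that $e^{-4a}=q$. Let $\mathcal E$ be the ellipse bounded by the curve $\zeta=\cos(\tau+ia)$, $0\le\tau<2\pi$. Consider the Steklov problem on $\mathcal E$ with boundary measure $d\tau$. The Chebyshev polynomials satisfy $T_n(\zeta)=\cos n(\tau+ia)$ on the boundary. Their real and imaginary parts therefore form a complete system of eigenfunctions, with eigenvalues
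$$0,\qquad n\tanh na,\qquad n\coth na\qquad(n\ge1).$$
Our choice of $a$ gives $\coth a=2\tanh2a=\sqrt3$. Hence the only eigenfunctions with eigenvalue below $\sqrt3$ are $1$ and $\Re\zeta$.

The ellipse is mapped conformally onto $\D$ by Schwarz's function
$$z=\sqrt\beta\;{\rm sn}\Bigl(\frac{2K}{\pi}\arcsin\zeta;\,\beta\Bigr),$$
see \cite[Chapter VI]{Neh}. This map commutes with the reflection in the imaginary axis. For $z=e^{i\theta}$, the differential equation of ${\rm sn}$ gives
$$\Bigl|\frac{d\theta}{d\tau}\Bigr|=\frac{2K}{\pi}\bigl|(\beta-z^2)(1-\beta z^2)\bigr|^{1/2}=\frac{2K}{\pi}\,|1-\beta z^2|.$$

Extend $u$ to $\D$ by even reflection and transplant it to $\mathcal E$. The result is orthogonal to $1$ by assumption and to $\Re\zeta$ by symmetry. Since the Dirichlet integral is conformally invariant, we obtain
$D_{\D_+}(u)\ge\sqrt3\,\frac{\pi}{2K}\int u^2d\mu$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{main}}
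The derivative $f_k'(\xi)=(1-\beta\xi^k)^{-1}$ has positive real part on $\overline\D$. Hence $f_k$ is injective on $\overline\D$, and $W_k$ has analytic boundary. The formula for its area is read off from the Taylor series.

Cut $\D$ into $k$ sectors congruent to $\{|\arg\xi|<\pi/k\}$. The map $z=\xi^{k/2}$ takes this sector onto $\D_+$, and it pulls $d\mu$ back to $\frac k2|f_k'(\xi)|\,|d\xi|$. The same holds for the other sectors after a rotation.

Suppose that $u\in H^1(W_k)$ has mean zero on each of the $k$ corresponding arcs of $\partial W_k$. Applying Lemma \ref{halfdisk} on each sector and summing, we get
$$D_{W_k}(u)\ge\kappa_-k\int_{\partial W_k}u^2\,ds.$$
This holds on a subspace of codimension $k$, so $\sigma_k(W_k)\ge\kappa_-k$. Shrinking $W_k$ to area $\pi$ increases its eigenvalues, and therefore $S_k>\kappa_-k$. \qed

\section{Construction of test functions}\label{sec:upper}

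\subsection{Blaschke products}
In this section $\Omega$ is simply connected and $f:\D\to\Omega$ is a conformal map. It extends to a homeomorphism of the closures, and $f'$ belongs to the Hardy space $\mathcal H^1$ because $\partial\Omega$ is rectifiable.

Let $\mathcal B_m$ be the set of Blaschke products of degree at most $m$, including the unimodular constants. It is compact for locally uniform convergence.

\begin{lemma}\label{borsuk}
Every odd map $\mathcal B_m\to\R^{2m+1}$ that is continuous for convergence in $L^2(S^1)$ has a zero.
\end{lemma}

\begin{proof}
The first $m+1$ Taylor coefficients of holomorphic functions bounded by $1$ fill a symmetric convex body in $\mathbb C^{m+1}$. By the Carath\'eodory--Fej\'er theorem, each boundary point of this body comes from exactly one such function, and the functions arising in this way are precisely the elements of $\mathcal B_m$; see \cite[Chapter I]{Gar}. Hence there is an odd homeomorphism from $S^{2m+1}$ onto $\mathcal B_m$.

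Locally uniform convergence in $\mathcal B_m$ implies weak convergence in $L^2(S^1)$. This convergence is strong because all the norms are equal. The lemma now follows from the Borsuk--Ulam theorem.
\end{proof}

Let $\phi$ be a real, odd, continuous function on $\overline\D$ with finite Dirichlet integral. For $B\in\mathcal B_m$ set $h=B\circ f^{-1}$. Since $h$ covers $\D$ at most $m$ times, $\phi\circ h\in H^1(\Omega)$ and
\begin{equation}\label{energy}
D_\Omega(\phi\circ h)\le m\,D_\D(\phi).
\end{equation}
For any $v\in L^2(\partial\Omega)$, the integrals $\int_{\partial\Omega}(\phi\circ h)\,v\,ds$ and $\int_{\partial\Omega}h\,v\,ds$ are odd functions of $B$. By dominated convergence they are continuous, so Lemma \ref{borsuk} applies to them.

\subsection{Choice of the profile}
We want $\phi^2$ to be the modulus of a simple holomorphic function on $S^1$. Let $\varphi$ be the harmonic function in $\D$ with boundary values
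$$\varphi(e^{i\theta})=\frac{\sin\theta}{|2\sin\theta|^{1/2}}.$$
It is odd and continuous on $\overline\D$.

\begin{lemma}\label{profile}
We have $\varphi^2=\frac14|1-z^2|$ on $S^1$, and $D_\D(\varphi)=\pi\kappa_+$.
\end{lemma}

\begin{proof}
The first claim follows from $|1-e^{2i\theta}|=2|\sin\theta|$. For the second, the beta integral gives
$$|2\sin\theta|^{-1/2}=c_0+2\sum_{n\ge1}c_n\cos2n\theta,\qquad c_0=\frac{\sqrt\pi}{\Gamma(3/4)^2},\qquad \frac{c_{n+1}}{c_n}=\frac{4n+1}{4n+3}.$$
Multiplying by $\sin\theta$, we find that $\varphi=\sum_{n\ge0}(c_n-c_{n+1})\sin(2n+1)\theta$ on $S^1$. The recursion can be written as $(2n+1)(c_n-c_{n+1})=\frac12(c_n+c_{n+1})$. As $c_n\to0$,
$$D_\D(\varphi)=\pi\sum_{n\ge0}(2n+1)(c_n-c_{n+1})^2=\frac\pi2\sum_{n\ge0}(c_n^2-c_{n+1}^2)=\frac\pi2c_0^2=\pi\kappa_+.\qedhere$$
\end{proof}

Suppose that $B\in\mathcal B_m$ and that $\varphi\circ h$ is orthogonal to $u_0,\dots,u_{k-1}$ on $\partial\Omega$. Then \eqref{rayleigh}, \eqref{energy} and Lemma \ref{profile} yield the basic estimate
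\begin{equation}\label{basic}
\sigma_k(\Omega)\int_{\partial\Omega}|1-h^2|\,ds\le4\pi\kappa_+m.
\end{equation}

\subsection{Proof of Theorem \ref{radius}}
Let $k=2m-1$. By Lemma \ref{borsuk} there is $B=zB_1$, with $B_1\in\mathcal B_{m-1}$, for which $\varphi\circ h$ is orthogonal to $u_0,\dots,u_{k-1}$. Since $B(0)=0$,
$$\int_{\partial\Omega}|1-h^2|\,ds=\int_0^{2\pi}|f'(1-B^2)|\,d\theta\ge2\pi|f'(0)|.$$
Together with \eqref{basic}, this proves \eqref{rad1}.

For \eqref{rad2}, choose $B=zB_1$ in the same way for the profile $\phi=\Re z$, whose Dirichlet integral is $\pi$. Write $f'=g^2$ with $g\in\mathcal H^2$, and use the inner product of $L^2(d\theta/2\pi)$. Then $\|g\|^2=\ell:=L(\Omega)/2\pi$ and $\|g-g(0)\|^2=\ell-r$. The function $gB^2$ vanishes at the origin, so
$$|\langle gB^2,g\rangle|=|\langle gB^2,g-g(0)\rangle|\le\sqrt{\ell(\ell-r)}.$$
It follows that
$$\int_{\partial\Omega}(\Re h)^2ds=\pi\bigl(\ell+\Re\langle gB^2,g\rangle\bigr)\ge\pi\bigl(\ell-\sqrt{\ell(\ell-r)}\bigr)=\frac{\pi r}{1+\sqrt{1-r/\ell}}.$$
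Now \eqref{rad2} follows from \eqref{rayleigh} and \eqref{energy}. \qed

\subsection{Proof of the upper bound in Theorem \ref{main}}
Filling the holes of a domain increases its area. It does not decrease $\sigma_k$, as one sees by restricting eigenfunctions of the filled domain to the original one. We may therefore assume that $\Omega$ is simply connected. Write $L=L(\Omega)$ and $\sigma=\sigma_k(\Omega)$, and parametrize $\partial\Omega$ counterclockwise by $\tau=2\pi s/L$.

To pass from \eqref{basic} to the area, we need $h$ to be small on most of $\Omega$. This costs only a few additional conditions. Fix $n\ge1$ and set $m=\lfloor k/2\rfloor+n-1$, so that $2m+1\ge k+2(n-1)$. By Lemma \ref{borsuk} there is $B\in\mathcal B_m$ such that $\varphi\circ h$ is orthogonal to $u_0,\dots,u_{k-1}$ and
\begin{equation}\label{extra}
\int_{\partial\Omega}h\,e^{-il\tau}\,dz=0,\qquad 1\le l\le n-1.
\end{equation}

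Let $G$ be a primitive of $h$, and write $G=\sum_{l\in\mathbb Z}g_le^{il\tau}$ on $\partial\Omega$. By \eqref{extra}, $g_1=\dots=g_{n-1}=0$. Moreover $|dG/d\tau|=L/2\pi$, because $|h|=1$ on $\partial\Omega$. Green's formula and Parseval's identity give
\begin{equation}\label{small}
\int_\Omega|h|^2=\frac1{2i}\int_{\partial\Omega}\overline G\,dG=\pi\sum_l l\,|g_l|^2\le\frac\pi n\sum_l l^2|g_l|^2=\frac{L^2}{4\pi n}.
\end{equation}

Carleman's inequality \cite{Car} states that $4\pi\int_\Omega|F|^2\le\bigl(\int_{\partial\Omega}|F|\,ds\bigr)^2$ for every $F$ that is holomorphic in $\Omega$ and continuous on $\overline\Omega$. We apply it to $F=1-h^2$, which satisfies $|F|^2\ge1-2|h|^2$. Using \eqref{small} and \eqref{basic}, we obtain
$$\area(\Omega)-\frac{L^2}{2\pi n}\le\int_\Omega|1-h^2|^2\le\pi\Bigl(\frac{2\kappa_+m}{\sigma}\Bigr)^2.$$
Since $2m\le k+2n-2$, and $\sigma L\le2\pi k$ by \eqref{hps}, this gives
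$$\sigma^2\,\frac{\area(\Omega)}{\pi}\le\kappa_+^2(k+2n-2)^2+\frac{2k^2}{n}.$$
Take $n=\lceil\sqrt k\,\rceil$ and use $\sqrt{X^2+Y}\le X+Y/(2X)$ with $X=\kappa_+(k+2\sqrt k)$ and $Y=2k^{3/2}$. We find that
$$\sigma\sqrt{\area(\Omega)/\pi}\le\kappa_+k+(2\kappa_++\kappa_+^{-1})\sqrt k\le\kappa_+k+3\sqrt k .$$
Theorem \ref{main} is proved. \qed

\section{The cell problem}\label{sec:cell}

\subsection{Boundary cells}
By a \emph{polygon} we mean a bounded Lipschitz open set with piecewise linear boundary. It need not be connected.

Let $R$ be an open rectangle of width $T$, with sides parallel to the axes. A \emph{cell} is a polygon $P\subset R$ that coincides near $\partial R$ with $R\cap\{y<c\}$, for some line $y=c$ crossing $R$. Let $\nu_P(t)$ be the largest dimension of a subspace of $H^1(P)$ whose nonzero elements satisfy
$$D_P(u)<t\int_{\partial P\cap R}u^2\,ds.$$
Thus $\nu_P$ is the counting function of the problem with the Steklov condition inside $R$ and the Neumann condition on $\partial R$. Define
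\begin{equation}\label{gamma}
\gamma=\inf_{P,\ t>0}\ \frac{\nu_P(t)}{t\,T}\in[0,\infty).
\end{equation}
We shall see that $\kappa=1/(2\pi\gamma)$.

\begin{lemma}\label{recovery}
Let $E$ be a polygon and let $\eps>0$. For all large $t$ there is a polygon $E_t$ that agrees with $E$ outside an $O(1/t)$-neighborhood of $\partial E$ and satisfies
$$N_{E_t}(t)\le(\gamma+\eps)\,\per(E)\,t+O(1).$$
\end{lemma}

\begin{proof}
By scaling, there is a cell $P\subset R$ with $\nu_P(1)\le(\gamma+\eps)T$. Remove from each side of $E$ its two end segments of length $M/t$. Divide what is left into the least number of equal segments of length at most $T/t$. On each segment place a similar copy of $R$, with the line $y=c$ along the segment and the lower part inside $E$. Within this rectangle, replace $E$ by the corresponding copy of $P$. Call the result $E_t$.

If $M$ is large enough in terms of $E$ and $P$, then for large $t$ the rectangles are disjoint from one another and from the disks of radius $M/t$ about the vertices. The part of $\partial E_t$ that is not in the closed rectangles lies on the straight sides of the sectors which these disks cut out of $E$.

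On each copy of $P$, the inequality $t\int_{\partial E_t}u^2ds\le\int|\nabla u|^2$, with both integrals restricted to that piece, holds under at most $\nu_P(1)$ linear conditions. On each sector it holds under a number of conditions that, by scaling, does not depend on $t$. Summing over the pieces proves the lemma.
\end{proof}

\subsection{Extracting a cell from a domain}
For an open set $U$, define $N_\Omega(t;U)$ in the same way as $N_\Omega(t)$, but using only functions supported in a compact subset of $U$. This quantity is at most $N_\Omega(t)$, and it is superadditive over disjoint sets $U$.

We shall use the following elementary fact, in which $C_0$ is an absolute constant. If $S$ is a square of side $d$ and $\lambda>0$, then
\begin{equation}\label{square}
\lambda\int_{\partial S}u^2\,ds\le D_S(u)\quad\text{on a subspace of codimension at most }C_0(1+\lambda d).
\end{equation}
To see this, divide $S$ into squares of side at most a small multiple of $1/\lambda$, and require $u$ to have mean zero on those that touch $\partial S$.

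\begin{lemma}\label{local}
Let $0<\eps<1/10$, $\eta=\eps^2$ and $Q=(-1,1)\times(-4\eta,4\eta)$. For each $\Lambda>0$ there are $\alpha>0$ and $C>0$ with the following property. Let $\Omega$ be a polygon such that
$${\rm length}(\partial\Omega\cap\overline Q)\le\Lambda,\qquad \area\bigl((\Omega\triangle\{y<0\})\cap Q\bigr)\le\alpha.$$
Then
$$N_\Omega\bigl(t;B(0,1+4\eta)\bigr)\ge(2\gamma-C_1\eps)\,t-C$$
for all $t>0$, where $C_1$ is an absolute constant.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on $\eps$ and $\Lambda$. The idea is to close up a piece of $\Omega$ into a cell by adding squares of small total perimeter.

\smallskip
\emph{Step 1: the cell.} By the coarea formula and Chebyshev's inequality, we can choose heights $y_+\in(\eta,2\eta)$ and $y_-\in(-2\eta,-\eta)$ with the following properties. They avoid the vertices of $\Omega$. Each segment $I_\pm=[-1,1]\times\{y_\pm\}$ meets $\partial\Omega$ in at most $3\Lambda/\eta$ points, and meets $\Omega\triangle\{y<0\}$ in a set of length at most $3\alpha/\eta$.

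The set
$$A=(I_+\cap\overline\Omega)\cup(I_-\setminus\Omega)$$
is then a union of at most $n=n(\eps,\Lambda)$ closed intervals, each of length at most $3\alpha/\eta$. Put $\delta=\eta/n^2$ and $\alpha=\eta\delta/12$, so that these lengths are at most $\delta/4$. Let
$$R=(-1-12\eta,1+12\eta)\times(-20\eta,20\eta),\quad F=R\cap\{y<y_-\},\quad Q_+=Q\cap\{y<y_+\}.$$
Consider the following open squares $S_i$:
\begin{itemize}
\item[(a)] for each interval of $A$, the square of side $\delta$ with the same center;
\item[(b)] the two squares of side $20\eta$ centered at $(\pm1,0)$;
\item[(c)] the two squares in $F$ whose upper sides make up the set $\{1+10\eta\le|x|\le1+12\eta,\ y=y_-\}$.
\end{itemize}
Define
$$P=F\cup(\Omega\cap Q_+)\cup\bigcup_iS_i .$$
After an arbitrarily small displacement of the squares of types (a) and (b) into general position, with (c) adjusted accordingly, $P$ is a cell in $R$. The squares cover $A$ and the vertical sides of $Q$. Hence every point of $\partial P\cap R$ lies either on some $\partial S_i$ or in the set
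$$\Sigma=\bigl(\partial\Omega\cap Q_+\cap\{y>y_-\}\bigr)\setminus\bigcup_iS_i .$$

\smallskip
\emph{Step 2: the cutoff.} For each square of type (a) or (b), choose $\psi_i$ with values in $[0,1]$, supported in $S_i$ and equal to $1$ on the concentric square of half the size. Choose $\psi(y)$ with values in $[0,1]$, equal to $0$ for $y\le-3\eta$ and to $1$ for $y\ge-2\eta$. Set
$$\chi=\mathbf 1_{Q_+}\,\psi(y)\prod_i(1-\psi_i).$$
This function vanishes near $\overline\Omega\cap\partial Q_+$ and equals $1$ near almost every point of $\Sigma$. On $\Omega$ its gradient is bounded by $C$, and it vanishes outside $F\cup\bigcup_iS_i$. Thus for $u\in H^1(P)$, the product $\chi u$ belongs to $H^1(\Omega)$ and is supported in $\overline Q\subset B(0,1+4\eta)$. Moreover,
$$D_\Omega(\chi u)\le(1+\eps/2)D_P(u)+C\Bigl(\int_Fu^2+\sum_i\int_{S_i}u^2\Bigr).$$
Require $u$ to be orthogonal to sufficiently many Neumann eigenfunctions of the rectangle $F$ and of each $S_i$. Under at most $C$ such conditions,
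\begin{equation}\label{cutoff}
D_\Omega(\chi u)\le(1+\eps)D_P(u).
\end{equation}

\smallskip
\emph{Step 3: the added boundary.} Apply \eqref{square} with $\lambda=2nt/\eps$ to the squares of type (a), and with $\lambda=8t/\eps$ to the other four. We obtain
\begin{equation}\label{added}
t\sum_i\int_{\partial S_i}u^2\,ds\le\eps D_P(u)
\end{equation}
on a subspace of codimension at most
$$C_0n(1+2nt\delta/\eps)+4C_0(1+160\,t\eta/\eps)\le C+642\,C_0\,\eps t.$$

\smallskip
\emph{Step 4: conclusion.} The width of $R$ exceeds $2$. By \eqref{gamma}, there is therefore a subspace of $H^1(P)$ of dimension at least $2\gamma t$ on which $D_P(u)<t\int_{\partial P\cap R}u^2ds$ for $u\neq0$. Impose on it the conditions of Steps 2 and 3. A subspace of dimension at least $(2\gamma-642\,C_0\eps)t-C$ remains. By \eqref{added} and \eqref{cutoff}, its nonzero elements satisfy
$$\frac{1-\eps}{1+\eps}\,D_\Omega(\chi u)\le(1-\eps)D_P(u)<t\int_\Sigma u^2ds\le t\int_{\partial\Omega}(\chi u)^2ds.$$
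In particular, $u\mapsto\chi u$ is injective there. Replacing $t$ by $t(1-\eps)/(1+\eps)$ gives the lemma.
\end{proof}

\subsection{A lower Weyl law}
We refer to \cite{AFP} for the facts about sets of finite perimeter used below. The reduced boundary of $E$ is denoted by $\partial^*E$.

\begin{proposition}\label{lower}
Let $\Omega_j$ be polygons of uniformly bounded perimeter with $\area(\Omega_j\triangle E)\to0$, and let $t_j\to\infty$. Then for every open set $U\supset\partial^*E$,
$$\liminf_{j\to\infty}\frac{N_{\Omega_j}(t_j;U)}{t_j}\ge\gamma\,\per(E).$$
\end{proposition}

\begin{proof}
Pass to a subsequence that realizes the lower limit, and along which the arc-length measures of $\partial\Omega_j$ converge weakly to a finite measure $\omega$. Fix $\eps$ as in Lemma \ref{local}.

For almost every $x\in\partial^*E$ with respect to length, three things hold as $\rho\to0$. The ratio $\omega(\overline B(x,\rho))/\rho$ stays bounded, by the density theorem for finite measures. By De Giorgi's theorem, the blow-ups of $E$ at $x$ converge locally in measure to a half-plane, and $\per(E;\overline B(x,\rho))/\rho\to2$.

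Fix such a point $x$ and a sufficiently small $\rho$. Map $B(x,\rho)$ onto $B(0,1+4\eta)$ by a similarity that takes this half-plane to $\{y<0\}$. For all large $j$, the image of $\Omega_j$ satisfies the hypotheses of Lemma \ref{local}, with $\Lambda$ depending only on $x$. Hence
$$\liminf_{j\to\infty}\frac{N_{\Omega_j}(t_j;B(x,\rho))}{t_j}\ge(\gamma-C_2\eps)\,\per(E;\overline B(x,\rho)),$$
where $C_2$ is an absolute constant.

By the Vitali--Besicovitch covering theorem, finitely many disjoint closed disks of this kind, all contained in $U$, carry all but $\eps$ of the perimeter of $E$. Sum over these disks and let $\eps\to0$.
\end{proof}

\section{Asymptotically optimal domains}\label{sec:limit}

\subsection{Proof of Theorem \ref{weyl}}\label{proofweyl}
We first reduce to polygons. Let $\Omega$ be a Lipschitz open set, and inscribe polygons in its boundary with mesh tending to zero. These polygons satisfy a uniform cone condition, their boundaries converge to $\partial\Omega$ in the Hausdorff distance, and their arc-length measures converge weakly. Under these hypotheses each Steklov eigenvalue converges \cite[Section 2]{BN}. Thus for every $t>1$ there is a polygon $\Omega'$, as close to $\Omega$ as we wish and of the same topology, with $N_{\Omega'}(t-1)\le N_\Omega(t)$.

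Next, applying \eqref{gkl} to each component gives
\begin{equation}\label{compact}
t\,L(\Omega)\le8\pi N_\Omega(t).
\end{equation}
So the perimeters are bounded along any subsequence on which $N_{\Omega_j}(t_j)/t_j$ is bounded. Proposition \ref{lower} now proves \eqref{liminf}, with $\gamma$ in place of $1/(2\pi\kappa)$.

Every set of finite area and perimeter can be approximated by polygons, in measure and with convergence of perimeters \cite[Chapter 13]{Maggi}. Lemma \ref{recovery} and a diagonal argument therefore produce a sequence for which $N_{\Omega_j}(t_j)/t_j\to\gamma\,\per(E)$. It remains to show that $\gamma>0$ and that $S_k/k\to1/(2\pi\gamma)$.

Let $E$ be a convex polygon of area $\pi$, and let $t=k/((\gamma+2\eps)\per(E))$. For large $k$, the set $E_t$ of Lemma \ref{recovery} satisfies $N_{E_t}(t)\le k$. Its largest component has area $\pi+o(1)$ and satisfies the same bound, so its $k$-th eigenvalue is at least $t$. Consequently
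$$\liminf_{k\to\infty}\frac{S_k}{k}\ge\frac1{(\gamma+2\eps)\per(E)}.$$
Let $\eps\to0$ and $\per(E)\to2\pi$. Since $S_k/k$ is bounded, we conclude that $\gamma>0$ and $\liminf S_k/k\ge1/(2\pi\gamma)$.

Conversely, let $\Omega_k$ be domains of area $\pi$, with center of mass at the origin, such that $t_k=\sigma_k(\Omega_k)$ satisfies $t_k/k\to c>0$ along a subsequence. By \eqref{gkl} their perimeters are bounded, and hence so are their diameters. A further subsequence converges in measure to a set $E$ of area $\pi$. Since $N_{\Omega_k}(t_k)\le k$, the inequality already proved and the isoperimetric inequality give
\begin{equation}\label{iso}
\frac1c\ge\gamma\,\per(E)\ge2\pi\gamma .
\end{equation}
Thus $S_k/k$ converges to $\kappa=1/(2\pi\gamma)$, and $\kappa_-\le\kappa\le\kappa_+$ by Theorem \ref{main}. \qed

\subsection{Proof of Theorem \ref{shape}}
If $c=\kappa$, then equality holds throughout \eqref{iso}. Every subsequential limit $E$ is therefore a unit disk, and it is centered at the origin. Hence $\area(\Omega_k\triangle\D)\to0$. In particular, the points of $S^1$ are uniformly within $o(1)$ of $\partial\Omega_k$.

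Suppose now that the $\Omega_k$ are simply connected. For the Hausdorff convergence we may assume that they are polygons, by the reduction in subsection \ref{proofweyl}. Assume that, along a subsequence, $\partial\Omega_k$ contains a point at distance at least $2\delta>0$ from $S^1$. Since $\partial\Omega_k$ is connected, for large $k$ the distance to $S^1$ takes every value in $[\delta,2\delta]$ on it.

Put $t_k=\sigma_k(\Omega_k)$ and $\rho=10/t_k$. For large $k$ we can find at least $\delta t_k/31$ disjoint disks $B(x_i,\rho)$, centered on $\partial\Omega_k$ and disjoint from the $\delta$-neighborhood $U$ of $S^1$. The boundary curve joins the center of each disk to its rim. The functions $v_i=(1-|x-x_i|/\rho)_+$ therefore satisfy
$$D_{\Omega_k}(v_i)\le\pi<\frac{t_k\rho}{3}\le t_k\int_{\partial\Omega_k}v_i^2\,ds.$$
Adding them to the test functions supported in $U$ that are supplied by Proposition \ref{lower}, we get
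$$k\ge N_{\Omega_k}(t_k)\ge\Bigl(\frac1\kappa+\frac{\delta}{31}-o(1)\Bigr)t_k.$$
This contradicts $t_k/k\to\kappa$. So $\partial\Omega_k\to S^1$ in the Hausdorff distance.

It follows that the conformal radius of $\Omega_k$ at the origin tends to $1$. Apply \eqref{rad2} with $m=\lfloor k/2\rfloor+1$, for which $\sigma_k\le\sigma_{2m-1}$, and let $k\to\infty$. With $L_\infty=\liminf L(\Omega_k)$, we obtain
$$2\kappa_-\le2\kappa\le1+\sqrt{1-2\pi/L_\infty}.$$
Hence $L_\infty\ge2\pi/\bigl(1-(2\kappa_--1)^2\bigr)>1.11\cdot2\pi$, which is \eqref{ruffles}. \qed

\begin{remark}
Asymptotic $k$-fold symmetry, in the form suggested by \cite{AKO}, would mean that the infimum in \eqref{gamma} is already approached by cells with $\nu_P(t)=1$. Each sector of $W_k$ plays the role of such a cell. Theorem \ref{main} shows that cells carrying more eigenvalues cannot improve the constant by more than the factor $\kappa_+/\kappa_-<1.053$. We do not know whether they improve it at all.
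\end{remark}

\begin{thebibliography}{99}

\bibitem{AKO} E. Akhmetgaliyev, C.-Y. Kao and B. Osting, \emph{Computational methods for extremal Steklov problems}, SIAM J. Control Optim. 55 (2017); arXiv:1601.00605.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AF} P. Antunes and P. Freitas, \emph{Optimal spectral rectangles and lattice ellipses}, Proc. R. Soc. A 469 (2013).

\bibitem{Bog} B. Bogosel, \emph{The method of fundamental solutions applied to boundary eigenvalue problems}, J. Comput. Appl. Math. 306 (2016).

\bibitem{BBG} B. Bogosel, D. Bucur and A. Giacomini, \emph{Optimal shapes maximizing the Steklov eigenvalues}, SIAM J. Math. Anal. 49 (2017).

\bibitem{Brock} F. Brock, \emph{An isoperimetric inequality for eigenvalues of the Stekloff problem}, Z. Angew. Math. Mech. 81 (2001).

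\bibitem{BF} D. Bucur and P. Freitas, \emph{Asymptotic behaviour of optimal spectral planar domains with fixed perimeter}, J. Math. Phys. 54 (2013).

\bibitem{BN} D. Bucur and M. Nahon, \emph{Stability and instability issues of the Weinstock inequality}, Trans. Amer. Math. Soc. 374 (2021), 2201--2223.

\bibitem{Car} T. Carleman, \emph{Zur Theorie der Minimalfl\"achen}, Math. Z. 9 (1921).

\bibitem{FM} S. Fisher and C. Micchelli, \emph{The $n$-width of sets of analytic functions}, Duke Math. J. 47 (1980).

\bibitem{FoM} I. Fonseca and S. M\"uller, \emph{Quasi-convex integrands and lower semicontinuity in $L^1$}, SIAM J. Math. Anal. 23 (1992).

\bibitem{FL} R. Frank and S. Larson, \emph{Two-term spectral asymptotics for the Dirichlet Laplacian in a Lipschitz domain}, J. Reine Angew. Math. 766 (2020).

\bibitem{Gar} J. Garnett, \emph{Bounded analytic functions}, Springer, 2007.

\bibitem{GKL} A. Girouard, M. Karpukhin and J. Lagac\'e, \emph{Continuity of eigenvalues and shape optimisation for Laplace and Steklov problems}, Geom. Funct. Anal. 31 (2021); arXiv:2004.10784.

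\bibitem{GP} A. Girouard and I. Polterovich, \emph{On the Hersch--Payne--Schiffer inequalities for Steklov eigenvalues}, Funct. Anal. Appl. 44 (2010); arXiv:0808.2968.

\bibitem{Henrot} A. Henrot, \emph{Extremum problems for eigenvalues of elliptic operators}, Birkh\"auser, 2006.

\bibitem{HPS} J. Hersch, L. Payne and M. Schiffer, \emph{Some inequalities for Stekloff eigenvalues}, Arch. Rational Mech. Anal. 57 (1974).

\bibitem{KLP} M. Karpukhin, J. Lagac\'e and I. Polterovich, \emph{Weyl's law for the Steklov problem on surfaces with rough boundary}, Arch. Ration. Mech. Anal. 247 (2023).

\bibitem{Maggi} F. Maggi, \emph{Sets of finite perimeter and geometric variational problems}, Cambridge University Press, 2012.

\bibitem{Neh} Z. Nehari, \emph{Conformal mapping}, McGraw-Hill, 1952.

\bibitem{Pet} R. Petrides, \emph{Non planar free boundary minimal disks into ellipsoids}, preprint, 2023.

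\end{thebibliography}

\end{document}
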